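\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hA}{\widehat{\mathbf{A}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ta}{{\bar a}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\EEmb}{\operatorname{EEmb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acleq}{\operatorname{acl}^{\mathrm{eq}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

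\title[The small index property for monoids]{The small index property for monoids of elementary embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lascar conjectured that the automorphism group of a $G$-finite $\aleph_0$-categorical structure has the small index property. We prove the analogue for the monoid of elementary self-embeddings. If a countable saturated structure is $G$-finite, then every action of this monoid by injections on fewer than $2^{\aleph_0}$ points is continuous. In particular, every abstract homomorphism from it to the monoid of self-embeddings of a countable structure is continuous. Earlier results in this generality concern only isomorphisms.

We deduce that a $G$-finite $\aleph_0$-categorical structure is determined up to bi-interpretability by its abstract endomorphism monoid. Among $G$-compact $\aleph_0$-categorical structures, we characterize those for which all countable actions by injections are continuous.
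\end{abstract}

\maketitle

\section{Automatic continuity}

For a set $A$ let $T_A$ be the monoid of all maps from $A$ to itself. A submonoid $M\le T_A$ carries the topology of pointwise convergence: a basic neighbourhood of $f$ consists of the members of $M$ that agree with $f$ on a given finite set. An \emph{action} of $M$ on a set $X$ is a monoid homomorphism $M\to T_X$. It is continuous precisely when $f\mapsto f\cdot x$ is locally constant for each $x\in X$. If all elements of $M$ act as injective maps, we speak of an action \emph{by injections}.

A countable structure $\bA$ provides the monoids
\[
\Aut(\bA)\le\EEmb(\bA)\le\Emb(\bA)\le\End(\bA)
\]
of its automorphisms, elementary self-embeddings, self-embeddings and endomorphisms. When $\bA$ is $\aleph_0$-categorical, the continuous actions of the first two describe the structures interpretable in $\bA$. It is therefore natural to ask when continuity comes for free.

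\begin{definition}
A transformation monoid has \emph{automatic continuity} with respect to a class of topological monoids if all its homomorphisms to members of the class are continuous.
\end{definition}

For a closed permutation group, automatic continuity with respect to $\Sym(\bN)$ means that subgroups of countable index are open. This is the \emph{small index property}, which is often required for all indices below $2^{\aleph_0}$. It is known, among others, for the automorphism groups of
\begin{itemize}
\item a countable set \cite{DNT86},
\item $(\bQ,<)$ and the countable atomless Boolean algebra \cite{Tru89},
\item the Rado graph and the $\aleph_0$-categorical $\omega$-stable structures \cite{HHLS93},
\item the random poset (a recent result of Lupini, see \cite{Poset26}).
\end{itemize}
Lascar \cite{Las91} conjectured it for all $\aleph_0$-categorical structures that are \emph{$G$-finite}, a condition on Galois groups that is recalled below.

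Automatic continuity for monoids was introduced by Bodirsky, Pinsker and Pongr\'acz \cite{BPP17}. With respect to $T_\bN$ it never holds for $\EEmb(\bA)$ when $\bA$ is infinite and $\aleph_0$-categorical (see \cite{MP25}). Indeed, let automorphisms act trivially on $\{0,1\}$, and let all other elements act as the constant map $0$. This action is discontinuous, since the automorphisms are dense. However, such an action cannot arise from a homomorphism to another monoid of embeddings. The counterpart of Lascar's conjecture is thus the following.

\begin{problem}\label{prob}
Let $\bA$ be $G$-finite. Is every action of $\EEmb(\bA)$ by injections on a countable set continuous? In particular, is every homomorphism $\EEmb(\bA)\to\EEmb(\bB)$, with $\bB$ countable, continuous?
\end{problem}

The general results known to us all treat isomorphisms.
\begin{itemize}
\item Lascar \cite{Las89} showed that, for $G$-finite $\aleph_0$-categorical $\bA$, an isomorphism $\EEmb(\bA)\to\EEmb(\bB)$ is a homeomorphism on the automorphism groups (we follow the account in \cite{PP18}).
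\item Ch.~Pech and M.~Pech \cite{PP18} showed that it is a homeomorphism of the monoids if $\Aut(\bA)$ has trivial center.
\item Marimon and Pinsker \cite{MP25} removed the condition on the center.
\item Pinsker and Schindler \cite{PS23} described the topology algebraically for $\aleph_0$-categorical structures without algebraicity. The limits of this approach are studied in \cite{NGMP26}.
\end{itemize}
These results use surjectivity in an essential way. In \cite{PP18}, for instance, the inverse isomorphism turns the question into one about endomorphisms of $\EEmb(\bA)$ that fix all automorphisms. For a homomorphism no such reduction is available, and its continuity on $\Aut(\bA)$ is not known in advance. The purpose of this paper is to answer Problem~\ref{prob} affirmatively.

\section{Main results}

We first fix some model-theoretic terminology. From now on $\bA$ is a countably infinite saturated structure, so $\EEmb(\bA)$ is the closure of $\Aut(\bA)$ in $T_A$. Let $\lambda$ be an uncountable regular cardinal larger than the signature. We fix an elementary extension $\hA$ that is $\lambda$-saturated and strongly elementarily $\lambda$-homogeneous \cite[Chapter~10]{Hod93}. A \emph{model} is an elementary substructure of $\hA$ of size less than $\lambda$. Tuples are finite or countable and have their entries in $\hA$. We write $u\equiv_C v$ if $u$ and $v$ have the same type over $C$, and we omit $C$ when it is empty.

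Two tuples are \emph{neighbours over $C$} if they have the same type over some model containing $C$. They are \emph{$k$-close over $C$} if they are joined by at most $k$ steps between neighbours over $C$. They are \emph{Lascar equivalent over $C$} if they are $k$-close over $C$ for some $k$.

We fix an enumeration $\ta=(a_i)_{i<\omega}$ of $A$ and identify each $f\in\EEmb(\bA)$ with the tuple $f(\ta)$. In this way the notions above apply to embeddings.

\begin{definition}
The structure $\bA$ is \emph{$G$-finite} if for every finite $C\subseteq A$ there is a finite $D\subseteq A$ such that tuples of the same type over $D$ are Lascar equivalent over $C$. It is \emph{uniformly $G$-finite} if there is a number $k$, independent of $C$, such that $D$ can be chosen to make these tuples $k$-close over $C$.
\end{definition}

The first condition says that the Lascar Galois group over each finite set is finite and discrete (see \cite{Las82,CLPZ01}). It includes $G$-compactness, and it concerns all finite sets of parameters.

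Our main result reads as follows.

\begin{theorem}\label{main}
Let $\bA$ be countable, saturated and $G$-finite. Then every action of $\EEmb(\bA)$ by injections on a set $X$ with $|X|<2^{\aleph_0}$ is continuous. More precisely, for each $x\in X$ there is a finite $D\subseteq A$ such that $f\cdot x$ depends only on $f\restr_D$.
\end{theorem}

The bound on $|X|$ is optimal, as the action of $\EEmb(\bA)$ on itself shows. Nothing is assumed about the abstract group $\Aut(\bA)$.

Here is a source of examples. Suppose that every type over a finite set $C$ has a $C$-invariant global extension. By compactness, so does $\tp(\ta/C)$. If $u\equiv_C v$, then a realization of this extension over $Cuv$ enumerates a model over which $u$ and $v$ have the same type. Hence $\bA$ is uniformly $G$-finite, with $k=1$ and $D=C$. This applies to
\begin{itemize}
\item the countable set and $(\bQ,<)$,
\item the Rado graph and the Henson graphs,
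\item the random tournament and the random poset,
\item the countable atomless Boolean algebra and the countably infinite vector spaces over finite fields.
\end{itemize}

\begin{corollary}\label{cor}
Let $\bA$ be $\aleph_0$-categorical and $G$-finite, and let $\bB$ be a countable structure.
\begin{enumerate}
\item Every monoid homomorphism $\EEmb(\bA)\to\Emb(\bB)$ is continuous.
\item $\bB$ is interpretable in $\bA$ if and only if there is an abstract homomorphism $\EEmb(\bA)\to\EEmb(\bB)$ under which $\Aut(\bA)$ acts oligomorphically on $B$.
\item A subgroup of $\Aut(\bA)$ is open if and only if it is the stabilizer in $\Aut(\bA)$ of a point, for some action of $\EEmb(\bA)$ by injections on a countable set.
\end{enumerate}
\end{corollary}

We do not prove Lascar's conjecture for groups. By (3), what remains of it is an algebraic question: does every countable $\Aut(\bA)$-set embed into a countable set on which $\EEmb(\bA)$ acts by injections?

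Our second result shows that an arbitrary countable action becomes continuous after a single left translation. This gives access to endomorphism monoids and polymorphism clones.

\begin{theorem}\label{arbitrary}
Let $\bA$ be countable, saturated and $G$-finite.
\begin{enumerate}
\item For every countable set $X$ and every homomorphism $\xi\colon\EEmb(\bA)\to T_X$ there is $\beta\in\EEmb(\bA)$ such that $f\mapsto\xi(\beta f)$ is continuous.
\item Let $M$ be one of $\EEmb(\bA)$, $\Emb(\bA)$, $\End(\bA)$, and let $\varphi$ be an isomorphism from $M$ onto a closed transformation monoid $M'$ on a countable set. Let $G'$ be the group of invertible elements of $M'$. Then $\varphi$ maps $\EEmb(\bA)$ homeomorphically onto the closure of $G'$.
\end{enumerate}
In particular, let $\bA$ and $\bB$ be $\aleph_0$-categorical and let $\bA$ be $G$-finite. If their endomorphism monoids, or their polymorphism clones, are abstractly isomorphic, then $\bA$ and $\bB$ are bi-interpretable.
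\end{theorem}

Part (2) contains the theorems of \cite{Las89,PP18,MP25} on $G$-finite structures quoted above. An isomorphism need not be continuous on all of $\End(\bA)$, even if $\Aut(\bA)$ has ample generics \cite{MP25}.

We turn to the negative side. For finite $C\subseteq A$, let $\Gamma_C$ be the profinite group of elementary permutations of $\acleq(C)$ that fix $C$ pointwise. Call an $\aleph_0$-categorical structure \emph{$G$-compact} if, for each finite $C$, tuples of the same type over $\acleq(C)$ are Lascar equivalent over $C$. For such structures the groups $\Gamma_C$ are the only obstruction.

\begin{theorem}\label{char}
Let $\bA$ be $\aleph_0$-categorical and $G$-compact. The following are equivalent:
\begin{enumerate}
\item Every action of $\EEmb(\bA)$ by injections on a countable set is continuous.
\item For every finite $C\subseteq A$, all subgroups of countable index in $\Gamma_C$ are open.
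\end{enumerate}
The implication from \textup{(1)} to \textup{(2)} holds without $G$-compactness.
\end{theorem}

For example, (1) fails for the structure of Cherlin and Hrushovski (see \cite{Las91}), where $\Gamma_\emptyset\cong(\mathbb{Z}/2\mathbb{Z})^\omega$. Finally, there is a metric version of Theorem~\ref{main}.

\begin{theorem}\label{metric}
Let $\bA$ be countable, saturated and uniformly $G$-finite. Then every action of $\EEmb(\bA)$ by isometric embeddings on a separable metric space is continuous.
\end{theorem}

All these theorems rest on one proposition, which needs no hypothesis on Galois groups.

\begin{proposition}\label{key}
Let $\bA$ be a countable saturated structure.
\begin{enumerate}
\item Let $\EEmb(\bA)$ act by injections on a set $X$ with $|X|<2^{\aleph_0}$, and let $x\in X$. Then there is a finite $C\subseteq A$ such that $f\cdot x=g\cdot x$ whenever $f$ and $g$ are Lascar equivalent over $f(C)$.
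\item Let $\EEmb(\bA)$ act by isometric embeddings on a separable metric space $(X,d)$, let $x\in X$ and let $\varepsilon>0$. Then there is a finite $C\subseteq A$ such that, for all $k$, we have $d(f\cdot x,g\cdot x)\le k\varepsilon$ whenever $f$ and $g$ are $k$-close over $f(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{metric}]
For Theorem~\ref{main}, choose $C$ by Proposition~\ref{key}(1), and choose $D\supseteq C$ by $G$-finiteness. If $f\restr_D=g\restr_D$, then $f(\ta)\equiv_{f(D)}g(\ta)$. Some automorphism of $\hA$ extends $f\restr_D$, so the defining property of $(C,D)$ passes to $(f(C),f(D))$. Thus $f$ and $g$ are Lascar equivalent over $f(C)$, and $f\cdot x=g\cdot x$.

For Theorem~\ref{metric}, let $k$ witness uniform $G$-finiteness, and apply Proposition~\ref{key}(2) with $\varepsilon/k$. The same argument gives a finite $D$ such that $f\restr_D=g\restr_D$ implies $d(f\cdot x,g\cdot x)\le\varepsilon$. So the orbit maps are continuous. As the monoid acts isometrically, the action is jointly continuous.
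\end{proof}

The strategy for Proposition~\ref{key} comes from \cite{PP18}. There, an arbitrary embedding $h$ is brought into good position inside a large elementary extension, and the result is mapped back into $\bA$. This produces $\beta$ such that $\beta$ and $\beta h$ both have superhomogeneous image. What is known about these special embeddings then passes to $h$ by cancelling $\beta$. We apply the same device to \emph{pairs} of embeddings. Section~\ref{sec:generic} introduces our special pairs and shows that one of them controls all pairs of neighbours. Section~\ref{sec:existence} constructs continuum many embeddings, any two of which form a special pair.

Several other ideas have predecessors. The reduction to Galois groups goes back to Lascar \cite{Las82}, and Cantor trees are a standard tool for small index theorems \cite{HHLS93}. Our special pairs are a bounded-length variant of Hanson's bounded ultraimaginary independence \cite{Han24}, which he also studies by means of trees. The fixed length makes the notion closed under limits, and our construction depends on this. We obtain such pairs from almost periodic types, which were introduced into model theory by Newelski \cite{New09}.

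\section{Generic pairs of embeddings}\label{sec:generic}

A \emph{copy} is a tuple $u=(u(i))_{i<\omega}$ with $u\equiv\ta$. The copies with entries in $A$ are exactly the elements of $\EEmb(\bA)$. Put $C_n=\{a_0,\dots,a_{n-1}\}$. Let $\Lambda_n$ be the set of pairs $(u_0,u_1)$ of copies that are neighbours over $\{u_0(0),\dots,u_0(n-1)\}$. This set is invariant under $\Aut(\hA)$, and the two members of such a pair have the same first $n$ entries.

\begin{definition}
A pair $(u,v)$ of copies is \emph{$n$-generic} if for every $(u_0,u_1)\in\Lambda_n$ there are tuples $u_2,v_0,v_1$ such that
\[
(u_0,v_0)\equiv(u_2,v_0)\equiv(u_2,v_1)\equiv(u_1,v_1)\equiv(u,v).
\]
\end{definition}

So any two neighbours are linked by a zigzag of four pairs that look like $(u,v)$. Clearly, $n$-genericity depends only on $\tp(u,v)$.

\begin{example}
Let $\bA$ be a set without structure. Suppose that $u$ and $v$ have the same first $n$ entries and no other entries in common. Then $(u,v)$ is $n$-generic: take $u_2=u_0$, and let $v_0=v_1$ continue the common initial segment with new elements. If instead $u(i)=v(i)$ for some $i\ge n$, then no zigzag changes the $i$-th entry, and the pair is not $n$-generic.
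\end{example}

\begin{example}
Let $\bA=(\bQ,<)$, and let all entries of $u$ lie below all entries of $v$. Then $(u,v)$ is $0$-generic: take $u_2=u_0$, and take $v_0=v_1$ above both $u_0$ and $u_1$.
\end{example}

The use of generic pairs is explained by the next statement.

\begin{proposition}\label{control}
Let $\EEmb(\bA)$ act by isometric embeddings on a metric space $(X,d)$, and let $x\in X$. Let $f_0,g_0\in\EEmb(\bA)$ form an $n$-generic pair. If $f,g\in\EEmb(\bA)$ are $k$-close over $f(C_n)$, then
\[
d(f\cdot x,g\cdot x)\le 4k\, d(f_0\cdot x,g_0\cdot x).
\]
\end{proposition}

We need two lemmas. The first isolates what we use of the construction in \cite[Sections~4 and~5]{PP18}.

\begin{lemma}\label{transfer}
\leavevmode
\begin{enumerate}
\item Every countable subset of $\hA$ admits an elementary map into $\bA$.
\item If $f,g,f',g'\in\EEmb(\bA)$ and $(f,g)\equiv(f',g')$, then there are $\beta,\beta'\in\EEmb(\bA)$ with $\beta f=\beta'f'$ and $\beta g=\beta'g'$.
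\item For every countable family $(f_i)$ in $\EEmb(\bA)$ there are $\beta$ and $\gamma_i$ in $\EEmb(\bA)$ with $\gamma_if_i=\beta$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate the set and choose the images one at a time, using that $\bA$ is $\aleph_0$-saturated.

(2) Choose $\alpha\in\Aut(\hA)$ with $\alpha f=f'$ and $\alpha g=g'$. Let $\kappa\colon A\cup\alpha(A)\to A$ be elementary. Put $\beta=\kappa\alpha\restr_A$ and $\beta'=\kappa\restr_A$.

(3) Choose $\alpha_i\in\Aut(\hA)$ with $\alpha_i(f_i(\ta))=\ta$. Let $\kappa\colon A\cup\bigcup_i\alpha_i(A)\to A$ be elementary. Put $\gamma_i=\kappa\alpha_i\restr_A$ and $\beta=\kappa\restr_A$.
\end{proof}

\begin{lemma}\label{pseudo}
In the situation of Proposition~\ref{control} there is a pseudometric $\delta$ on the set of all copies such that $\delta(u,v)$ depends only on $\tp(u,v)$, and $\delta(f,g)=d(f\cdot x,g\cdot x)$ for all $f,g\in\EEmb(\bA)$.
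\end{lemma}

\begin{proof}
Suppose that $(f,g)\equiv(f',g')$, and take $\beta,\beta'$ from Lemma~\ref{transfer}(2). Both act isometrically, so they can be cancelled:
\[
d(f\cdot x,g\cdot x)=d(\beta f\cdot x,\beta g\cdot x)=d(\beta'f'\cdot x,\beta'g'\cdot x)=d(f'\cdot x,g'\cdot x).
\]
By Lemma~\ref{transfer}(1), every pair $(u,v)$ of copies has the type of some pair $(f,g)$ from $\EEmb(\bA)$. We may therefore define $\delta(u,v)=d(f\cdot x,g\cdot x)$. Any three copies can be mapped into $\bA$ by one elementary map, so $\delta$ inherits the axioms of a pseudometric from $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{control}]
Let $\delta$ be as in Lemma~\ref{pseudo}, and put $r=\delta(f_0,g_0)$. If $(u_0,u_1)\in\Lambda_n$, then each of the four pairs in a zigzag from $u_0$ to $u_1$ has distance $r$. Hence $\delta(u_0,u_1)\le4r$.

Now let $f=w_0,w_1,\dots,w_l=g$, with $l\le k$, be a chain of neighbours over $f(C_n)$. Each $w_j$ has the same type over $f(C_n)$ as $f$. It is thus a copy beginning with $f(a_0),\dots,f(a_{n-1})$. So consecutive terms form pairs in $\Lambda_n$, and $\delta(f,g)\le4kr$.
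\end{proof}

\section{Existence of generic pairs}\label{sec:existence}

This section is devoted to the following result.

\begin{proposition}\label{tree}
There is a family $(f_\eta)_{\eta\in2^\omega}$ in $\EEmb(\bA)$ with the following property. If $n$ is the first place where $\eta$ and $\eta'$ differ, and $\eta(n)=0$, then $(f_\eta,f_{\eta'})$ is $n$-generic.
\end{proposition}

We shall build finite trees from the leaves towards the root and then pass to a limit. For the limit we need to express genericity by formulas. Let $x$ and $y$ be $\omega$-sequences of variables. Call a parameter-free formula $\phi(x,y)$ \emph{$n$-wide} if for all $(u_0,u_1)\in\Lambda_n$ we have
\[
\hA\models\exists x\,\exists y_0\,\exists y_1\,\bigl(\phi(u_0,y_0)\wedge\phi(x,y_0)\wedge\phi(x,y_1)\wedge\phi(u_1,y_1)\bigr).
\]
Only finitely many variables actually occur here.

\begin{lemma}\label{closed}
A pair of copies is $n$-generic if and only if every parameter-free formula that it satisfies is $n$-wide. Hence, among pairs of copies, $n$-genericity is defined by the set of formulas
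\[
\Pi_n(x,y)=\{\neg\phi(x,y)\mid \phi\text{ is not $n$-wide}\}.
\]
\end{lemma}

\begin{proof}
A zigzag witnesses the displayed condition for each formula in $\tp(u,v)$. Conversely, suppose that all these formulas are $n$-wide. As $\tp(u,v)$ is closed under conjunction, the conditions on $u_2,v_0,v_1$ in the definition of genericity are finitely satisfiable. They are realized by the saturation of $\hA$.
\end{proof}

The next lemma is the central step. It makes many pairs generic at once.

\begin{lemma}\label{step}
Let $w=(u^{(1)},\dots,u^{(l)})$ be a finite list of copies, each beginning with $a_0,\dots,a_{n-1}$. Then there is $w'=(v^{(1)},\dots,v^{(l)})$ such that $w'\equiv_{C_n}w$ and $(u^{(i)},v^{(j)})$ is $n$-generic for all $i$ and $j$.
\end{lemma}

\begin{proof}
Write $C=C_n$, and let $\Gamma$ be the pointwise stabilizer of $C$ in $\Aut(\hA)$. Consider the complete types over $\hA$, in variables $(y^{(1)},\dots,y^{(l)})$, that extend $\tp(w/C)$. They form a non-empty compact space, on which $\Gamma$ acts by homeomorphisms. By Zorn's lemma it has a minimal non-empty closed $\Gamma$-invariant subset $Y$. Choose $q\in Y$, and let $w'$ realize the restriction of $q$ to the entries of $w$ together with $C$. Then $w'\equiv_Cw$.

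Fix $i$ and $j$, and abbreviate $u=u^{(i)}$, $v=v^{(j)}$ and $y=y^{(j)}$. Let $\phi(x,y)$ be a parameter-free formula satisfied by $(u,v)$. By Lemma~\ref{closed} it is enough to show that $\phi$ is $n$-wide.

For each tuple $t\equiv_Cu$ define the open set
\[
O_t=\{p\in Y\mid\phi(t,y)\in p\}.
\]
We have $q\in O_u$ and $\gamma(O_t)=O_{\gamma(t)}$ for $\gamma\in\Gamma$. Since $\Gamma$ is transitive on these tuples $t$, every $O_t$ is non-empty. The union of all $O_t$ is open, non-empty and $\Gamma$-invariant, so by minimality it equals $Y$. By compactness there are $t_1,\dots,t_m$ with
\begin{equation}\label{cover}
Y=O_{t_1}\cup\dots\cup O_{t_m}.
\end{equation}
As $Y$ is $\Gamma$-invariant, \eqref{cover} remains true if $(t_1,\dots,t_m)$ is replaced by any tuple of the same type over $C$.

Let $(u_0,u_1)\in\Lambda_n$. The condition to be checked is invariant under $\Aut(\hA)$, so we may assume that $u_0$ begins with $a_0,\dots,a_{n-1}$. Then $u_0\equiv_Cu$, and $u_0\equiv_Nu_1$ for some model $N\supseteq C$. Every type over a model has a coheir over any larger set. After moving $(t_1,\dots,t_m)$ over $N$, we may thus assume that its type over $Nu_0u_1$ is finitely satisfiable in $N$. It follows that
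\begin{equation}\label{same}
(u_0,t_1,\dots,t_m)\equiv(u_1,t_1,\dots,t_m).
\end{equation}
Indeed, a formula distinguishing $u_0$ from $u_1$ with parameters from the $t_s$ would also distinguish them with parameters from $N$.

By \eqref{cover}, the non-empty set $O_{u_0}$ meets some $O_{t_s}$. A type in the intersection contains both $\phi(u_0,y)$ and $\phi(t_s,y)$, so
\[
\hA\models\exists y\,\bigl(\phi(u_0,y)\wedge\phi(t_s,y)\bigr).
\]
By \eqref{same} the same holds with $u_1$ in place of $u_0$. So $x=t_s$ witnesses the condition for $(u_0,u_1)$, and $\phi$ is $n$-wide.
\end{proof}

\begin{lemma}\label{finite}
For every $m$ there is a family of copies $(u_\sigma)_{\sigma\in2^m}$ with the following property. If $k$ is the first place where $\sigma$ and $\sigma'$ differ, and $\sigma(k)=0$, then $u_\sigma$ and $u_{\sigma'}$ have the same first $k$ entries and $(u_\sigma,u_{\sigma'})$ is $k$-generic.
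\end{lemma}

\begin{proof}
For $n=m,m-1,\dots,0$ we construct a family with this property that is indexed by the maps $\{n,\dots,m-1\}\to\{0,1\}$, and whose members all begin with $a_0,\dots,a_{n-1}$. For $n=m$ we take the single copy $\ta$.

Let $w=(u_\sigma)$ be the family for $n+1$, and let $w'=(v_\sigma)$ be given by Lemma~\ref{step} for $w$ and $n$. Assign $u_\sigma$ to the extension of $\sigma$ with value $0$ at $n$, and $v_\sigma$ to the extension with value $1$ at $n$. All these copies begin with $a_0,\dots,a_{n-1}$. Pairs with different values at $n$ are $n$-generic by Lemma~\ref{step}. Pairs with value $0$ at $n$ have the required property by induction. So do pairs with value $1$ at $n$, because $w'\equiv w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tree}]
Take a variable $z_s$ for each non-empty finite binary sequence $s$. For $\eta\in2^\omega$ put
\[
z_\eta=(z_{\eta\restr1},z_{\eta\restr2},z_{\eta\restr3},\dots).
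\]
Let $\Sigma$ consist of the following formulas:
\begin{itemize}
\item for each $\eta$, those saying that $z_\eta$ realizes $\tp(\ta)$;
\item those in $\Pi_n(z_\eta,z_{\eta'})$, whenever $\eta$ and $\eta'$ first differ at $n$ and $\eta(n)=0$.
\end{itemize}

We claim that $\Sigma$ is finitely satisfiable. A finite subset arises from finitely many $\eta$. Choose $m$ so large that these have distinct restrictions to $m$, and that only variables $z_s$ with $|s|\le m$ occur. Take $(u_\sigma)$ from Lemma~\ref{finite}. For $1\le|s|\le m$, interpret $z_s$ as $u_\sigma(|s|-1)$, where $\sigma\in2^m$ extends $s$. This does not depend on $\sigma$, since copies whose indices extend $s$ share their first $|s|$ entries. Now $z_\eta$ and $u_{\eta\restr m}$ agree in their first $m$ entries. By Lemmas~\ref{closed} and~\ref{finite}, the finite subset is satisfied.

The set $\Sigma$ has only countably many variables, so it is realized in $\hA$. By Lemma~\ref{transfer}(1) it is even realized in $\bA$. Let $f_\eta$ be the value of $z_\eta$. This is a copy with entries in $A$, hence an element of $\EEmb(\bA)$. The required pairs are generic by Lemma~\ref{closed}.
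\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{key}]
Take $(f_\eta)$ from Proposition~\ref{tree}.

(1) Give $X$ the discrete metric, so that injections are isometric embeddings. Since $|X|<2^{\aleph_0}$, there are $\eta\ne\eta'$ with $f_\eta\cdot x=f_{\eta'}\cdot x$. In a suitable order, $f_\eta$ and $f_{\eta'}$ form an $n$-generic pair for some $n$. By Proposition~\ref{control}, the set $C=C_n$ is as required.

(2) By separability there are $\eta\ne\eta'$ with $d(f_\eta\cdot x,f_{\eta'}\cdot x)\le\varepsilon/4$. Apply Proposition~\ref{control} in the same way.
\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{metric}. For their consequences we use three known facts.
\begin{itemize}
\item[(F1)] Let $\bA$ be $\aleph_0$-categorical. A countable structure $\bB$ is interpretable in $\bA$ if and only if there is a continuous homomorphism $\Aut(\bA)\to\Aut(\bB)$ with oligomorphic image. Two $\aleph_0$-categorical structures are bi-interpretable if and only if their automorphism groups are topologically isomorphic \cite{AZ86}.
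\item[(F2)] A homomorphism between Polish groups with closed graph is continuous \cite[Theorems~9.10 and~14.12]{Kec95}.
\item[(F3)] A topological isomorphism between closed permutation groups on countable sets extends to a topological isomorphism between their closures in the full transformation monoids \cite[Proposition~11]{BPP17}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) is a special case of Theorem~\ref{main}.

For (2), an interpretation of $\bB$ in $\bA$ induces a homomorphism $\EEmb(\bA)\to\EEmb(\bB)$ of the stated kind. The converse follows from (1) and (F1).

For (3), stabilizers are open by Theorem~\ref{main}. Conversely, let $H\le\Aut(\bA)$ contain the pointwise stabilizer of a finite set $D$. The set of left cosets of $H$ is countable. For $f\in\EEmb(\bA)$ put $f\cdot gH=hgH$, where $h$ is any automorphism that agrees with $f$ on $g(D)$. This is independent of $h$. Since one automorphism can match $f$ on any given finite set, it is also independent of the representative $g$, and it defines an action by injections. The stabilizer of the coset $H$ in $\Aut(\bA)$ is $H$.
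\end{proof}

\begin{proof}[Proof of Theorem~\ref{arbitrary}]
(1) Write $f\cdot x$ for $\xi(f)(x)$. Let $x\approx y$ mean that $f\cdot x=f\cdot y$ for some $f\in\EEmb(\bA)$. Choose one witness for each such pair. By Lemma~\ref{transfer}(3) these countably many witnesses have a common left multiple $\beta$. Then
\[
x\approx y\iff\beta\cdot x=\beta\cdot y.
\]
In particular, $\approx$ is an equivalence relation.

Let $g\in\EEmb(\bA)$. Clearly $g\cdot x\approx g\cdot y$ implies $x\approx y$. Conversely, suppose that $x\approx y$, and choose $\gamma,\gamma'$ with $\gamma g=\gamma'\beta$. Then $\gamma g\cdot x=\gamma g\cdot y$, so $g\cdot x\approx g\cdot y$. Thus $\EEmb(\bA)$ acts by injections on $X/{\approx}$, and this action is continuous by Theorem~\ref{main}. The point $\beta f\cdot x$ depends only on the class of $f\cdot x$. It is therefore a locally constant function of $f$.

(2) Apply (1) to the restriction of $\varphi$ to $\EEmb(\bA)$. We obtain $\beta$ such that $f\mapsto\varphi(\beta)\varphi(f)$ is continuous on $\EEmb(\bA)$. As $\beta$ is injective, it is left cancellable in $M$. Hence $\varphi(\beta)$ is left cancellable in $M'$.

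The invertible elements of $M$ form the group $G=\Aut(\bA)$, so $\varphi$ maps $G$ onto $G'$. Both are closed permutation groups, hence Polish. By cancellation, the graph of $\varphi\restr_G$ is
\[
\{(g,h)\in G\times G'\mid\varphi(\beta)\varphi(g)=\varphi(\beta)h\},
\]
and this set is closed. By (F2), applied to $\varphi\restr_G$ and to its inverse, $\varphi\restr_G$ is a topological isomorphism. By (F3) it extends to a topological isomorphism $\psi$ from $\EEmb(\bA)$ onto $\overline{G'}\subseteq M'$. The continuous maps $f\mapsto\varphi(\beta)\varphi(f)$ and $f\mapsto\varphi(\beta)\psi(f)$ agree on the dense set $G$, so they are equal. Cancelling $\varphi(\beta)$ shows that $\varphi=\psi$ on $\EEmb(\bA)$.

For the last assertion, an isomorphism of polymorphism clones restricts to an isomorphism of their unary parts, which are the endomorphism monoids. By (2) the automorphism groups are topologically isomorphic, and (F1) applies.
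\end{proof}

In the remaining proof $\bA$ is $\aleph_0$-categorical. We write $\overline C$ for $\acleq(C)$, and $G_C$ for the pointwise stabilizer of $C$ in $\Aut(\bA)$. Elementary embeddings are extended to imaginaries. We recall a standard fact.

\begin{lemma}\label{galois}
For finite $C\subseteq A$, the restriction map $\rho\colon G_C\to\Gamma_C$ is surjective and open.
\end{lemma}

\begin{proof}
The type of a finite tuple over $\overline C$ is determined by its classes under the $C$-definable equivalence relations with finitely many classes. For each length there are only finitely many such relations. So there are finitely many types of each finite length over $\overline C$, and all of them are isolated.

Let $b$ be a finite tuple from $A$, and let $\sigma\in\Gamma_C$ preserve $\tp(b/\overline C)$. Since types over $\overline C$ are isolated, a back-and-forth argument extends $\sigma$ to an automorphism of $\bA$ that fixes $b$. Taking $b$ empty gives surjectivity. In general, the image of the stabilizer of $b$ contains every $\sigma$ that fixes the parameters of a formula isolating $\tp(b/\overline C)$. So this image is open.
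\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Suppose that $f,g\in\EEmb(\bA)$ agree on a finite set $C$. Then both map $\overline C$ onto $\overline{f(C)}$. Hence $[f,g]:=f^{-1}g\restr_{\overline C}$ is an element of $\Gamma_C$.

``(2)$\Rightarrow$(1)'' Let $x$ be a point of a countable set on which $\EEmb(\bA)$ acts by injections. Choose $C$ by Proposition~\ref{key}(1). By $G$-compactness,
\begin{equation}\label{aclsupport}
f\restr_{\overline C}=g\restr_{\overline C}\quad\text{implies}\quad f\cdot x=g\cdot x.
\end{equation}
The stabilizer $H$ of $x$ in $G_C$ has countable index. By Lemma~\ref{galois}, $\rho(H)$ has countable index in $\Gamma_C$, so it is open. It therefore contains the stabilizer of some finite tuple $e$ from $\overline C$. Choose a finite $D$ with $C\subseteq D\subseteq A$ over which $e$ is definable.

If $f\restr_D=g\restr_D$, then $[f,g]$ fixes $e$. So $[f,g]=\rho(\alpha)$ for some $\alpha\in H$. Now $g$ and $f\alpha$ agree on $\overline C$, and \eqref{aclsupport} gives $g\cdot x=f\alpha\cdot x=f\cdot x$. Thus the action is continuous.

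``(1)$\Rightarrow$(2)'' Let $K\le\Gamma_C$ have countable index. Define an equivalence relation on $\EEmb(\bA)$ by
\[
f\sim g\iff f\restr_C=g\restr_C\text{ and }[f,g]\in K.
\]
It has countably many classes, because there are countably many maps $C\to A$ and countably many cosets of $K$. Since $[hf,hg]=[f,g]$, we have $f\sim g$ if and only if $hf\sim hg$. So left multiplication defines an action by injections on the set of classes. By (1) this action is continuous. The stabilizer in $G_C$ of the class of the identity is $\rho^{-1}(K)$, which is therefore open. By Lemma~\ref{galois}, $K$ is open.
\end{proof}

\end{document}
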